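\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,url}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\acl}{acl}

\begin{document}
\title{Local and Global Volume Rigidity of Triangulated Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a generic realisation in $\R^d$ of a connected triangulated $(d-1)$-manifold, $d\geq 3$, cannot be deformed while the volumes of all its $(d-2)$-faces are held fixed. This settles a conjecture of Cruickshank, Jackson and Tanigawa, who had verified it for $d\leq 6$. The result holds for all simplicial circuits, and is a consequence of the stronger fact that the volumes locally determine the edge lengths. We also prove a global version. If $d\geq 4$ and the graph of the triangulation is not complete, then the volumes of the $(d-2)$-faces determine a generic realisation up to congruence if and only if the graph is $(d+1)$-connected. The proof of the conjecture sends one vertex to infinity and solves the resulting scalar problem by Fogelsanger's method of contracting an edge and passing to a smaller circuit.
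\end{abstract}

\section{Introduction}

Cauchy's theorem of 1813 shows that a convex triangulated surface in $\R^3$ is held rigid by the lengths of its edges. Convexity can be traded for genericity. This was shown for triangulated spheres by Gluck~\cite{G}, for triangulated $(d-1)$-manifolds in $\R^d$ with $d\geq 4$ by Kalai~\cite{K}, and for all $d\geq 3$ by Fogelsanger~\cite{F}. Cruickshank, Jackson and Tanigawa~\cite{CJT} then determined when the edge lengths fix a generic triangulated manifold not only locally but globally.

This paper asks what happens when we measure areas, or higher dimensional volumes, in place of lengths. Consider a triangulated $3$-manifold in $\R^4$ and suppose that we know only the areas of its triangles. A tetrahedron has six edges and four triangles, so these areas do not fix the shape of any one tetrahedron in isolation. If the whole structure is rigid, then this is due to the way in which the tetrahedra close up. The same situation arises for the $(d-2)$-faces of a triangulated $(d-1)$-manifold for every $d\geq 4$. We will show that a generic realisation is nevertheless always rigid, and that it is usually unique.

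To make this precise, let $H$ be a hypergraph. A \emph{realisation} of $H$ in $\R^m$ is a map $p:V(H)\to\R^m$. It is \emph{generic} if its coordinates are algebraically independent over $\Q$. Two realisations are \emph{congruent} if they differ by an isometry of $\R^m$, and \emph{volume equivalent} if each hyperedge spans a simplex of the same volume in both. We say that $(H,p)$ is \emph{globally volume rigid} if every realisation in $\R^m$ which is volume equivalent to $p$ is congruent to $p$, and \emph{volume rigid} if this is true for all realisations in some neighbourhood of $p$. The hypergraph $H$ is \emph{(globally) volume rigid in $\R^m$} if all its generic realisations are. For graphs these are the usual notions of rigidity and global rigidity.

Volume rigidity for simplices of dimension less than $m$ was introduced by Cruickshank, Jackson and Tanigawa~\cite{CJT2} and by Lew, Nevo, Peled and Raz~\cite{LNPR}.\footnote{The case of $m$-simplices in $\R^m$, studied in~\cite{BS,BNP}, is a different problem, since every affine map of determinant one is then a motion. We do not consider it here.} It is shown in~\cite[Theorem 1]{CJT2} that the $j$-faces of a connected triangulated $(d-1)$-manifold are volume rigid in $\R^d$ when $1\leq j\leq d-3$. In this range each facet is volume rigid on its own. The statement fails for $j=d-1$, because there may be too few facets. The remaining case $j=d-2$ is \cite[Conjecture 2]{CJT2}. It is Fogelsanger's theorem when $d=3$, and was proved in~\cite{CJT2} for $d=4,5,6$. We prove it in every dimension. (All manifolds in this paper are closed.)

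\begin{theorem}\label{thm:manifold}
Let $d\geq 3$ and let $H$ be the hypergraph of $(d-2)$-faces of a connected triangulated $(d-1)$-manifold. Then $H$ is volume rigid in $\R^d$.
\end{theorem}

Our approach is the one which Fogelsanger introduced and which is developed in~\cite{CJT}: we give up manifolds in favour of a larger family which can be used in inductive arguments. A \emph{simplicial $k$-cycle} is a finite set $\cS$ of $(k+1)$-sets such that each $k$-set lies in an even number of members of $\cS$. A \emph{simplicial $k$-circuit} is a minimal non-empty simplicial $k$-cycle.\footnote{These are the \emph{non-trivial} simplicial circuits of~\cite{CJT}. We never allow repeated simplices.} The facets of a connected triangulated $k$-manifold form a simplicial $k$-circuit. We write $H_j(\cS)$ for the hypergraph of $j$-faces of $\cS$, and $G(\cS)=H_1(\cS)$ for its graph.

Our first main result says that the volumes locally determine the edge lengths. It places no upper bound on the ambient dimension, and it implies Theorem~\ref{thm:manifold} by Fogelsanger's theorem.

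\begin{theorem}\label{thm:local}
Let $\cS$ be a simplicial $k$-cycle, let $1\leq j\leq k-1$, and let $p$ be a generic realisation of $\cS$ in $\R^m$ for some $m\geq j+1$. Then the Jacobian matrix of the squared volumes of the $j$-faces with respect to the squared edge lengths has linearly independent columns at $p$. In particular, $H_j(\cS)$ is volume rigid in $\R^m$ if and only if $G(\cS)$ is rigid in $\R^m$.
\end{theorem}

Our second main result is the global counterpart.

\begin{theorem}\label{thm:global}
Let $\cS$ be a simplicial $k$-circuit, let $2\leq j\leq k-1$, and suppose that $G(\cS)$ is not complete when $j=k-1$. Let $p$ be a generic realisation of $H_j(\cS)$ in $\R^m$ for some $m\geq j+2$. Then every realisation in $\R^m$ which is volume equivalent to $p$ has the same edge lengths as $p$.
\end{theorem}

Together with the main theorem of~\cite{CJT}, this gives a combinatorial characterisation.

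\begin{corollary}\label{cor:global}
Let $d\geq 4$, let $1\leq j\leq d-2$, and let $\cS$ be a simplicial $(d-1)$-circuit, for example a connected triangulated $(d-1)$-manifold. Suppose that $G(\cS)$ is not complete when $j=d-2$. Then $H_j(\cS)$ is globally volume rigid in $\R^d$ if and only if $G(\cS)$ is $(d+1)$-connected or is equal to $K_{d+1}$.
\end{corollary}

We do not decide global volume rigidity when $j=d-2$ and the graph is complete. This case is discussed in Section~\ref{sec:apps}.

There are two obstacles to using Fogelsanger's method here. The first is that the pieces into which he decomposes a circuit contain new simplices. These create no new edges, but for $k\geq 3$ they may create new $(k-1)$-faces, whose volumes we do not control. (A similar obstacle for full dimensional volumes is pointed out in~\cite{BNP}.) The second is that his induction ends at a single doubled facet, and a single facet is not volume rigid. We avoid both by changing the problem to which the method is applied. We first use induction on the dimension, sending the apex of a vertex star to infinity. What is left is a linear system with one unknown for each vertex of the link, which concerns the slopes of its facets. For this system, triviality of a solution spreads from a facet to its neighbours. After contracting an edge it is therefore enough to apply induction to a single circuit of the contracted complex.

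The paper is arranged as follows. Section~\ref{sec:pre} expresses volumes in terms of edge lengths, and Section~\ref{sec:circuits} collects what we need about simplicial circuits. The slope problem is solved in Section~\ref{sec:slopes}. In Section~\ref{sec:local} we use it to obtain a coning lemma and to prove Theorems~\ref{thm:manifold} and~\ref{thm:local}. Theorem~\ref{thm:global} and Corollary~\ref{cor:global} are proved in Section~\ref{sec:global}. Section~\ref{sec:apps} contains two applications and a conjecture.

\subsubsection*{Notation}

For a set $F$ we write $F+v$ and $F-v$ for $F\cup\{v\}$ and $F\setminus\{v\}$, and $K(F)$ for the set of pairs of elements of $F$. The graph $G(H)$ of a hypergraph $H$ has as its edges the pairs which lie in a hyperedge. For a realisation $p$ we put $\lambda(p)_{ww'}=\|p(w)-p(w')\|^2$. The indicator function of a vertex $w$ is $\one_w$, and $\one$ is the all ones vector. For $A\subseteq\C$ we write $\acl(A)$ for the algebraic closure of $\Q(A)$ in $\C$.

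\section{Preliminary results on volume rigidity}\label{sec:pre}

Let $F$ be a set of $j+1\geq 2$ vertices with a chosen base vertex $w_0$, and let $\lambda:K(F)\to\R$. Put $\lambda_{ww}=0$. The \emph{Gram matrix} $\Gamma_F(\lambda)$ is the $j\times j$ matrix with entries
\[
\Gamma_F(\lambda)_{ww'}=\tfrac12(\lambda_{w_0w}+\lambda_{w_0w'}-\lambda_{ww'})\qquad (w,w'\in F-w_0).
\]
Its determinant $\nu_F(\lambda)$ is a homogeneous polynomial of degree $j$ with rational coefficients, and does not depend on $w_0$. The number $\nu_F(\lambda(p))$ is $(j!)^2$ times the squared volume of the simplex $p(F)$.

Given $y:F\to\R$, let $\hat y$ be the vector $(y(w)-y(w_0))_{w\in F-w_0}$. Then $\Gamma_F(\lambda(y))=\hat y\hat y^\top$. Hence, whenever $\nu_F(\lambda)\neq 0$,
\begin{equation}\label{eq:lift}
\nu_F(\lambda+\lambda(y))=\nu_F(\lambda)\left(1+\hat y^\top\Gamma_F(\lambda)^{-1}\hat y\right).
\end{equation}
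If $p(F)$ is affinely independent, then $y$ extends uniquely to an affine function on the affine span of $p(F)$, and we write $\nabla_Fy$ for its gradient. The vectors $\nabla_F\one_w$, for $w\neq w_0$, form the basis dual to the vectors $p(w)-p(w_0)$. This gives
\begin{equation}\label{eq:grad}
\nabla_Fy\cdot\nabla_Fy'=\hat y^\top\Gamma_F(\lambda(p))^{-1}\hat y'
\qquad\text{for all } y,y':F\to\R.
\end{equation}

Our first lemma describes how the volume of a simplex depends on the edges at one vertex.

\begin{lemma}\label{lem:apex}
Suppose that $p(F)$ is affinely independent and $v\notin F$. Let $a=(\lambda(p)_{vw})_{w\in F}$. Then
\[
\nu_{F+v}(\lambda(p))=\nu_F(\lambda(p))\left(\beta\cdot a-\rho-\tfrac14\,a^\top Ma\right),
\]
where $\rho$ is the squared circumradius of $p(F)$, $\beta$ is the vector of barycentric coordinates of its circumcentre, and $M_{ww'}=\nabla_F\one_w\cdot\nabla_F\one_{w'}$ for $w,w'\in F$. Moreover:
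\begin{enumerate}[label=(\alph*)]
\item $\rho$, $\beta$ and $M$ are rational functions over $\Q$ of the squared lengths of the edges of $F$, and $\beta\cdot\one=1$;
\item the kernel of $M$ is spanned by $\one$, and deleting the row and column of $w_0$ from $M$ gives $\Gamma_F(\lambda(p))^{-1}$;
\item no entry of $M$ is identically zero as a function of the squared lengths.
\end{enumerate}
\end{lemma}
\begin{proof}
Place the circumcentre at the origin. Let $\xi=p(v)$ and let $\xi_0$ be its orthogonal projection onto the span of $p(F)$. Then $a_w=\|\xi\|^2-2\xi\cdot p(w)+\rho$, so $\beta\cdot a=\|\xi\|^2+\rho$ and $\nabla_Fa=-2\xi_0$. The bracket in the statement is therefore $\|\xi\|^2-\|\xi_0\|^2$, which is the squared height of $p(v)$ over $p(F)$. This proves the formula. Part (b) follows from (\ref{eq:grad}), as does the rationality of $M$. The circumcentre is the solution of a linear system whose coefficients are entries of the Gram matrix, and this completes (a). For (c), consider a regular simplex.
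\end{proof}

For a uniform hypergraph $H$, let $J(H,\lambda)$ be the matrix $(\partial\nu_F/\partial\lambda_e)$, with rows indexed by the hyperedges $F$ of $H$ and columns by the edges $e$ of $G(H)$. This matrix is also used in~\cite{LNPR}. We call the vectors in its kernel \emph{strains}. Thus a strain is a first order change of the squared edge lengths which preserves all the volumes. It is not required to come from a motion of the vertices. We say that $H$ is \emph{stiff in $\R^m$} if $J(H,\lambda(p))$ has trivial kernel for some realisation $p$ in $\R^m$. The entries are polynomials in $p$ with rational coefficients, so the same then holds for every generic $p$.

\begin{lemma}\label{lem:stiff}
Suppose that $H$ is stiff in $\R^m$, and let $p$ be a generic realisation of $H$ in $\R^m$.
\begin{enumerate}[label=(\alph*)]
\item $H$ is stiff in $\R^{m'}$ for all $m'\geq m$.
\item If $H'$ is stiff in $\R^m$ and has hyperedges of the same size as $H$, then $H\cup H'$ is stiff in $\R^m$.
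\item $(H,p)$ is volume rigid if and only if $(G(H),p)$ is rigid.
\item For each edge $e$ of $G(H)$, the number $\lambda(p)_e$ is algebraic over the field $\Q(\nu_F(\lambda(p)):F\in H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\R^m\subseteq\R^{m'}$. Part (b) holds because a strain of $H\cup H'$ restricts to strains of $H$ and $H'$.

For (c), note that the map $\lambda\mapsto(\nu_F(\lambda))_{F\in H}$ is an immersion at $\lambda(p)$, and hence is injective near $\lambda(p)$. So a realisation close to $p$ is volume equivalent to $p$ if and only if it has the same edge lengths as $p$.

For (d), let $D$ be a derivation of the field generated by the squared edge lengths which annihilates every $\nu_F(\lambda(p))$. By the chain rule, $(D\lambda(p)_e)_e$ is a strain, so $D=0$. A finitely generated field extension in characteristic zero with no non-zero derivations is algebraic.
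\end{proof}

\section{Simplicial circuits}\label{sec:circuits}

Let $\cS$ be a set of $(k+1)$-sets. Its members are its \emph{facets}, their subsets of size $j+1$ are its \emph{$j$-faces}, and its $(k-1)$-faces are its \emph{ridges}. The \emph{boundary} $\partial\cS$ is the set of ridges which lie in an odd number of facets. Two facets are \emph{adjacent} if they share a ridge, and $\cS$ is \emph{strongly connected} if the resulting graph on its facets is connected. The \emph{link} of a vertex $u$ is $\lk_\cS(u)=\{T-u:u\in T\in\cS\}$. For $u\notin V(\cS)$, the \emph{cone} over $\cS$ is $u*\cS=\{T+u:T\in\cS\}$. We write $\cK_k$ for the simplicial $k$-circuit consisting of all $(k+1)$-subsets of a $(k+2)$-set.

We will use the following elementary facts, all of which can be found in~\cite[Section 3.1]{CJT}. We have $\partial\partial\cS=\emptyset$. Every simplicial $k$-cycle can be partitioned into simplicial $k$-circuits. The link of a vertex in a simplicial $k$-cycle is a simplicial $(k-1)$-cycle. A non-empty simplicial $k$-cycle has at least $k+2$ vertices, and equality holds only for $\cK_k$.

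We also need two rigidity theorems.

\begin{theorem}[Fogelsanger \cite{F}; see {\cite[Theorem 3.14]{CJT}}]\label{thm:fog}
For $k\geq 2$, the graph of a simplicial $k$-circuit is rigid in $\R^{k+1}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{CJT}}]\label{thm:cjt}
For $k\geq 3$, the graph of a simplicial $k$-circuit is globally rigid in $\R^{k+1}$ if and only if it is $(k+2)$-connected or is equal to $K_{k+2}$.
\end{theorem}

Given a vertex $v$, let $\cS-v$ be the set of facets of $\cS$ which do not contain $v$.

\begin{lemma}\label{lem:antistar}
Let $\cS$ be a simplicial $k$-circuit with $k\geq 1$, and let $v\in V(\cS)$. Then every face of $\cS$ which avoids $v$ lies in a facet of $\cS-v$, and $\cS-v$ is strongly connected.
\end{lemma}
\begin{proof}
If $v\in T\in\cS$, then the ridge $T-v$ lies in a second facet, which avoids $v$. This gives the first assertion.

Let $\cB$ be a maximal strongly connected subset of $\cS-v$, and let $R$ be a ridge of $\cB$. Every facet of $\cS$ which contains $R$ belongs to $\cB$ or is equal to $R+v$. Since there is an even number of such facets, $R\in\partial\cB$ implies $R+v\in\cS$. Hence $\cB\cup(v*\partial\cB)\subseteq\cS$. As $\partial\partial\cB=\emptyset$, the boundary of $v*\partial\cB$ is $\partial\cB$. So $\cB\cup(v*\partial\cB)$ is a non-empty simplicial $k$-cycle, and by minimality it is all of $\cS$. Thus $\cB=\cS-v$.
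\end{proof}

Let $uv$ be an edge of a simplicial $k$-cycle $\cS$. To \emph{contract $v$ onto $u$}, we discard the facets which contain both $u$ and $v$, and replace $v$ by $u$ in the others. Each $k$-set lies in an even number of members of the resulting multiset, by~\cite[Corollary 3.9]{CJT}. Cancelling repeated facets in pairs therefore leaves a simplicial $k$-cycle, which we denote by $\cS/uv$. This cycle need not be a circuit, and it may even be empty. Fogelsanger's decomposition starts by partitioning the contracted complex into circuits. We need only one of the parts, but it must not be a doubled facet. The next lemma provides it.

\begin{lemma}\label{lem:piece}
Let $\cS$ be a simplicial $k$-circuit with $k\geq 2$ and at least $k+3$ vertices. Then there are an edge $uv$ of $\cS$, a facet $T_0\in\cS$ with $u,v\notin T_0$, and a simplicial $k$-circuit $\cS_1$ such that $T_0\in\cS_1\subseteq\cS/uv$.
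\end{lemma}
\begin{proof}
We first find a facet and an edge which are disjoint. Choose $T\in\cS$. We may assume that no two vertices outside $T$ are adjacent. Let $a$ and $b$ be distinct vertices outside $T$. The link of $b$ has at least $k+1$ vertices, all of them in $T$, so $b$ is adjacent to every vertex of $T$. A facet which contains $a$ has the form $T-t+a$ for some $t\in T$, and is disjoint from the edge $bt$.

Now let $T_0$ be a facet which is disjoint from an edge $uv$. Every facet which is altered by the contraction contains $u$ afterwards, so $T_0$ is not cancelled. Partition $\cS/uv$ into simplicial $k$-circuits, and let $\cS_1$ be the part which contains $T_0$.
\end{proof}

\section{Slopes of simplicial circuits}\label{sec:slopes}

Let $\cL$ be a simplicial $r$-circuit, and write a realisation of $\cL$ in $\R^{r+1}$ as $(x,z)$, with $x:V(\cL)\to\R^r$ and $z:V(\cL)\to\R$. We call it \emph{proper} if $x(T)$ is affinely independent for every $T\in\cL$. In this section all gradients are taken with respect to $x$. Thus $\nabla_Tz\in\R^r$ is the slope of the facet $T$. The \emph{slope system} of $(\cL,x,z)$ is the homogeneous linear system
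\begin{equation}\label{eq:slope}
\nabla_Tz\cdot\nabla_Th=c\qquad\text{for all }T\in\cL
\end{equation}
in the unknowns $h:V(\cL)\to\R$ and $c\in\R$. It describes the vertical infinitesimal motions which change all the squared slopes at the same rate. A solution is \emph{trivial} if $h$ is constant and $c=0$.

\begin{theorem}\label{thm:slope}
Let $\cL$ be a simplicial $r$-circuit with $r\geq 2$, and let $(x,z)$ be generic. Then every solution of the slope system is trivial.
\end{theorem}
\begin{proof}
The coefficients of (\ref{eq:slope}) are rational functions of $(x,z)$ over $\Q$, and are defined at every proper realisation. It is therefore enough to find one proper realisation with only trivial solutions. We use induction on $|V(\cL)|$.

\paragraph{Case 1: $|V(\cL)|=r+2$.}
Here $\cL=\cK_r$. Choose points $s_0,\dots,s_{r+1}\in\R^r$ which do not lie on a common sphere, and such that any $r+1$ of them are affinely independent. Consider the hyperplanes in $\R^{r+1}$ given by the graphs of the functions $\xi\mapsto s_0\cdot\xi+1$ and $\xi\mapsto s_i\cdot\xi$ for $1\leq i\leq r+1$. Any $r+1$ of them meet in a single point, and no point lies on all of them. So they bound an $(r+1)$-simplex. Its vertices give a proper realisation $(x,z)$ of $\cL$ whose facets have slopes $s_0,\dots,s_{r+1}$.

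Every function on the vertices of this simplex is affine, so $h=\alpha z+b\cdot x+b_0$ for some $\alpha,b_0\in\R$ and $b\in\R^r$. The system (\ref{eq:slope}) becomes
\[
\alpha\|s_i\|^2+b\cdot s_i=c\qquad(0\leq i\leq r+1).
\]
The points $s_i$ lie on no sphere and on no hyperplane. Hence $\alpha=0$, $b=0$ and $c=0$.

\paragraph{Case 2: $|V(\cL)|\geq r+3$.}
Let $uv$, $T_0$ and $\cL_1\subseteq\cL/uv$ be given by Lemma~\ref{lem:piece}, and let $T_1\in\cL$ be a facet which contains $u$ and $v$. As in Whiteley's proof of the vertex splitting lemma~\cite{Wsplit}, we let $v$ approach $u$ along a line. Choose $(x,z)$ on $V(\cL)-v$, together with $e\in\R^r$ and $\zeta\in\R$, so that all their coordinates are algebraically independent. Put
\[
x(v)=x(u)+\delta e,\qquad z(v)=z(u)+\delta\zeta .
\]
This realisation is proper for all small $\delta\neq 0$. We replace the unknown $h(v)$ by a new unknown $\eta$, where $h(v)=h(u)+\delta\eta$.

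If a facet $T$ does not contain both $u$ and $v$, then its equation converges, as $\delta\to 0$, to the equation of the facet obtained from $T$ by contracting $v$ onto $u$. The equation of $T_1$ does not depend on $\delta$. Indeed, $\nabla_{T_1}h$ is determined by its inner products with the basis consisting of $e$ and the vectors $x(w)-x(u)$ for $w\in T_1-u-v$. These inner products are $\eta$ and $h(w)-h(u)$. The same applies to $\nabla_{T_1}z$, with $\zeta$ in place of $\eta$. We discard the equations of the other facets which contain $u$ and $v$.

Let $(h,\eta,c)$ be a solution of the limit system. This system includes the slope system of $\cL_1$, which has fewer vertices than $\cL$ and is realised generically. By induction, $c=0$ and $h$ is constant on $T_0$. After subtracting a constant we may assume that $h$ vanishes on $T_0$.

Suppose that $h$ vanishes on a ridge $R$ of a facet $T=R+w$ of $\cL-v$. The equation of $T$ then reads
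\[
h(w)\,(\nabla_Tz\cdot\nabla_T\one_w)=0 .
\]
The second factor is a linear form in $z$ in which $z(w)$ has coefficient $\|\nabla_T\one_w\|^2>0$. It is therefore non-zero by genericity, and $h(w)=0$. Lemma~\ref{lem:antistar} now shows that $h$ vanishes on all of $V(\cL)-v$.

It follows that $\nabla_{T_1}h=\eta n$, where $n$ is the vector dual to $e$ in the above basis. The number $\nabla_{T_1}z\cdot n$ is an affine function of $\zeta$ with leading coefficient $\|n\|^2$, so it too is non-zero. The equation of $T_1$ gives $\eta=0$.

Hence the solution space of the limit system has dimension one. Rank is lower semicontinuous, so for small $\delta\neq0$ the solution space of (\ref{eq:slope}) has dimension at most one. It thus consists of the trivial solutions.
\end{proof}

\section{Volume rigidity of simplicial \texorpdfstring{$k$}{k}-cycles}\label{sec:local}

\subsection{A coning lemma}

Coning is a standard tool for graphs~\cite{Wcone,K}, and a coning lemma for volume rigidity is given in~\cite{CJT2}. The version we need concerns strains rather than motions. Note that the ridges of a cone $u*\cL$ are of two kinds: the sets $F+u$, where $F$ is a ridge of $\cL$, and the facets of $\cL$. The first kind will be controlled by the stiffness of $\cL$, and the second by Theorem~\ref{thm:slope}.

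\begin{lemma}\label{lem:cone}
Let $\cL$ be a simplicial $r$-circuit with $r\geq 2$, and suppose that $H_{r-1}(\cL)$ is stiff in $\R^r$. Then $H_r(u*\cL)$ is stiff in $\R^{r+1}$.
\end{lemma}
\begin{proof}
Let $(x,z)$ be a generic realisation of $\cL$ in $\R^r\times\R$. For $t>0$, extend it to a realisation $p_t$ of $u*\cL$ by putting $p_t(u)=(0,t)$. The squared lengths of the edges of $\cL$ are given by $\mu=\lambda(x)+\lambda(z)$, and
\[
\lambda(p_t)_{uw}=t^2-2tz(w)+\|x(w)\|^2+z(w)^2 .
\]
We will show that $H_r(u*\cL)$ has no non-zero strain at $p_t$ when $t$ is large.

Fix a vertex $w^*$ of $\cL$. For each $t>0$, every vector $\varepsilon$ indexed by the edges of $u*\cL$ can be written uniquely as
\[
\varepsilon_{uw}=\sigma t^2-2th(w),\qquad \varepsilon_{ww'}=\gamma_{ww'},
\]
where $\sigma\in\R$, $h:V(\cL)\to\R$ satisfies $h(w^*)=0$, and $\gamma$ is indexed by the edges of $\cL$. We regard $(\sigma,h,\gamma)$ as the unknowns. For $s$ close to zero, put
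\[
y_s=\frac{z+sh}{\sqrt{1+s\sigma}},\qquad g_s=\mu+s\gamma-\lambda(y_s).
\]
Then $y_0=z$ and $g_0=\lambda(x)$. A dot will denote the derivative with respect to $s$ at $s=0$. In particular $\dot y=h-\sigma z/2$.

\paragraph{The limit system.}
Let $F$ be a ridge of $\cL$. Form the Gram matrix of $F+u$ at $\lambda(p_t)+s\varepsilon$, using a base vertex in $F$, and divide the row and the column of $u$ by $t$. The entries of the resulting matrix are polynomials in $1/t$, $s$ and the unknowns. At $1/t=0$ this matrix is
\[
\begin{pmatrix}
1+s\sigma & (\hat z+s\hat h)^\top\\[1mm]
\hat z+s\hat h & \Gamma_F(\mu+s\gamma)
\end{pmatrix}.
\]
The Schur complement of the top left entry is $\Gamma_F(\mu+s\gamma)-\hat y_s\hat y_s^\top=\Gamma_F(g_s)$, so the determinant is $(1+s\sigma)\nu_F(g_s)$. Hence the strain equation of $F+u$, after division by $t^2$, converges as $t\to\infty$ to
\begin{equation}\label{eq:side}
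\frac{d}{ds}\Big|_{s=0}(1+s\sigma)\,\nu_F(g_s)=0 .
\end{equation}
The strain equation of a facet $T$ of $\cL$ does not depend on $t$. Since $\mu+s\gamma=g_s+\lambda(y_s)$, we can use (\ref{eq:lift}) to write it as
\begin{equation}\label{eq:base}
\frac{d}{ds}\Big|_{s=0}\nu_T(g_s)\left(1+\hat y_s^\top\Gamma_T(g_s)^{-1}\hat y_s\right)=0 .
\end{equation}
By the lower semicontinuity of rank, it remains to prove that the linear equations (\ref{eq:side}) and (\ref{eq:base}) force $(\sigma,h,\gamma)=0$.

\paragraph{Solving the limit system.}
Put $\kappa=-\sigma/(r-1)$. For a ridge $F$ of $\cL$, the polynomial $\nu_F$ is homogeneous of degree $r-1$. By Euler's identity, (\ref{eq:side}) says that $\dot g-\kappa g_0$ is a strain of $H_{r-1}(\cL)$ at $x$. This hypergraph is stiff in $\R^r$ and $x$ is generic, so
\[
\dot g=\kappa g_0 .
\]
Thus, for $T\in\cL$, the derivative of $\nu_T(g_s)$ is $r\kappa\,\nu_T(g_0)$ and the derivative of $\Gamma_T(g_s)^{-1}$ is $-\kappa\,\Gamma_T(g_0)^{-1}$. We divide (\ref{eq:base}) by $\nu_T(g_0)$ and use (\ref{eq:grad}), with gradients taken with respect to $x$, to obtain
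\[
r\kappa\left(1+\|\nabla_Tz\|^2\right)+2\,\nabla_Tz\cdot\nabla_T\dot y-\kappa\|\nabla_Tz\|^2=0 .
\]
Since $2\dot y+(r-1)\kappa z=2(h-\sigma z)$, this can be rewritten as
\[
\nabla_Tz\cdot\nabla_T(h-\sigma z)=-r\kappa/2\qquad\text{for all }T\in\cL .
\]
This is the slope system of $(\cL,x,z)$. Theorem~\ref{thm:slope} gives $\kappa=0$, so $\sigma=0$, and it also shows that $h$ is constant. As $h(w^*)=0$ we have $h=0$. Then $y_s=z$ for all $s$, and $\gamma=\dot g=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:local} and \ref{thm:manifold}}

\begin{proof}[\bf Proof of Theorem \ref{thm:local}]
By Lemma~\ref{lem:stiff}(a) and (c), it suffices to show that $H_j(\cS)$ is stiff in $\R^{j+1}$.

We first treat the case $j=k-1$, by induction on $k$. If $k=2$, then $J(H_1(\cS),\lambda)$ is an identity matrix. Suppose that $k\geq 3$. For each vertex $u$, partition $\lk_\cS(u)$ into simplicial $(k-1)$-circuits. If $\cL$ is one of these circuits, then $H_{k-2}(\cL)$ is stiff in $\R^{k-1}$ by induction, so $H_{k-1}(u*\cL)$ is stiff in $\R^k$ by Lemma~\ref{lem:cone}. The cones $u*\cL$ are contained in $\cS$ and cover it. Hence $H_{k-1}(\cS)$ is stiff in $\R^k$ by Lemma~\ref{lem:stiff}(b).

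Now let $j\leq k-2$. Every $j$-face of $\cS$ lies in a $(j+2)$-face $U$. The $j$-faces contained in $U$ are the ridges of a copy of $\cK_{j+1}$, and so form a hypergraph which is stiff in $\R^{j+1}$ by the first case. We finish by applying Lemma~\ref{lem:stiff}(b) again.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:manifold}]
The facets of the manifold form a simplicial $(d-1)$-circuit $\cS$, by~\cite[Lemma 3.2]{CJT}. The graph $G(\cS)$ is rigid in $\R^d$ by Theorem~\ref{thm:fog}. Now apply Theorem~\ref{thm:local} with $k=d-1$, $j=d-2$ and $m=d$.
\end{proof}

\section{Global volume rigidity of simplicial \texorpdfstring{$k$}{k}-circuits}\label{sec:global}

In this section $\cS$, $j$, $m$ and $p$ are as in Theorem~\ref{thm:global}, and $q$ is a realisation in $\R^m$ which is volume equivalent to $p$. Let $\lambda$ and $\lambda'$ be the restrictions of $\lambda(p)$ and $\lambda(q)$ to the edges of $\cS$. For a face $F$ we abbreviate $\nu_F(\lambda)$ to $\nu_F$ and $\nu_F(\lambda')$ to $\nu'_F$. Thus $\nu_F=\nu'_F$ for every $j$-face $F$, and we have to prove that $\lambda=\lambda'$.

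The plan is to keep track of the coordinates of $p$ on which each $\lambda'_e$ depends algebraically. Arguments of this kind were used for graphs by Jackson, Jord\'an and Szabadka~\cite{JJS} and by Tanigawa~\cite{T}. In particular, Lemma~\ref{lem:inert} below plays the role of the vertex removal lemma of~\cite{T}.

\subsection{Algebraic dependence}

We will use the following standard fact. Suppose that $t_1,\dots,t_n\in\C$ are algebraically independent over an algebraically closed subfield $\F$. Then the partial derivatives $\partial/\partial t_i$ extend uniquely to derivations of $\acl(\F,t_1,\dots,t_n)$. An element of this field belongs to $\acl(\F,t_i:i\in I)$ if and only if it is annihilated by $\partial/\partial t_i$ for all $i\notin I$. In particular,
\begin{equation}\label{eq:meet}
\acl(\F,t_i:i\in I)\cap\acl(\F,t_i:i\in I')=\acl(\F,t_i:i\in I\cap I').
\end{equation}

\begin{lemma}\label{lem:iso}
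There is a field isomorphism $\Q(\lambda)\to\Q(\lambda')$ which sends $\lambda_e$ to $\lambda'_e$ for every edge $e$.
\end{lemma}
\begin{proof}
Since $p$ is generic, every rational polynomial which vanishes at $\lambda$ also vanishes at $\lambda'$. Hence there is a surjective ring homomorphism $\Q[\lambda]\to\Q[\lambda']$ with $\lambda_e\mapsto\lambda'_e$. It is the identity on the subring $A$ generated by the numbers $\nu_F$ for $F\in H_j(\cS)$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:stiff}(d), each non-zero $f\in\Q[\lambda]$ is a root of a polynomial over $A$, which we may take to have a non-zero constant term. If $f$ were in the kernel, then this constant term would be too, which is impossible. So the homomorphism is injective.
\end{proof}

It follows that every algebraic dependence among the entries of $\lambda$ and the numbers $\nu_F$ remains true when we replace $\lambda$ by $\lambda'$.

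\begin{lemma}\label{lem:step}
Let $W+v$ be a $(j+1)$-face of $\cS$, with $v\notin W$. Then, for each $w\in W$, the number $\lambda'_{vw}$ is algebraic over the field generated by $\lambda'_e$ for $e\in K(W)$ and $\nu_{W-y+v}$ for $y\in W$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:iso} it suffices to prove this with $\lambda$ in place of $\lambda'$. Consider the square matrix $(\partial\nu_{W-y+v}/\partial\lambda_{vw})_{y,w\in W}$. At a regular simplex its diagonal entries are zero. Its other entries are equal by symmetry, and are non-zero by Euler's identity. So the matrix is non-singular at a regular simplex. Such a simplex can be realised in $\R^m$, so the matrix is non-singular at $p$. We conclude as in the proof of Lemma~\ref{lem:stiff}(d).
\end{proof}

\subsection{Inert vertices}

For a vertex $v$, let $\F_v$ be the algebraic closure in $\C$ of the field generated by the coordinates of the points $p(w)$ with $w\neq v$. We say that $v$ is \emph{inert} if $\lambda'_e\in\F_v$ for every edge $e$ which is not incident with $v$. Informally, moving $p(v)$ has no effect on the lengths in $q$ of the edges away from $v$.

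\begin{lemma}\label{lem:inert}
If $v$ is inert, then $\lambda'_e=\lambda_e$ for every edge $e$ of every facet which contains $v$.
\end{lemma}
\begin{proof}
Write $\F=\F_v$, $a_w=\lambda_{vw}$ and $a'_w=\lambda'_{vw}$. For a set $W$ of neighbours of $v$, let $a_W=(a_w)_{w\in W}$. If $|W|\leq m$, then the entries of $a_W$ are algebraically independent over $\F$. This is because their gradients with respect to $p(v)$ are the linearly independent vectors $2(p(v)-p(w))$.

\begin{claim}\label{clm:separate}
For every neighbour $w$ of $v$ we have $a'_w\in\acl(\F,a_w)$.
\end{claim}
\begin{proof}
Choose a $(j+1)$-face $W+v$ with $w\in W$ and $v\notin W$. Since $v$ is inert, Lemma~\ref{lem:step} gives $a'_w\in\acl(\F,a_W)$. Let $y\in W-w$. There is a vertex $y'\notin W+v$ such that $W'+v$ is a face, where $W'=W-y+y'$. Indeed, if $j+1<k$ we can take $y'$ in any facet containing $W+v$, and if $j+1=k$ we use a second facet on the ridge $W-y+v$. As before, $a'_w\in\acl(\F,a_{W'})$. Since $|W\cup W'|=j+2\leq m$, we can apply (\ref{eq:meet}) to get $a'_w\in\acl(\F,a_{W-y})$. The claim follows by intersecting over all $y\in W-w$ and applying (\ref{eq:meet}) again.
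\end{proof}

Let $F+v$ be a $j$-face with $v\notin F$, so that $|F|=j\geq 2$. It is enough to show that $\lambda$ and $\lambda'$ agree on $K(F+v)$. By Lemma~\ref{lem:iso} we have $\nu'_F\neq0$, so Lemma~\ref{lem:apex} applies to both $p$ and $q$. With $a=a_F$ and $a'=(a'_w)_{w\in F}$, the equation $\nu'_{F+v}=\nu_{F+v}$ becomes
\begin{equation}\label{eq:functional}
\nu'_F\left(\beta'\cdot a'-\rho'-\tfrac14\,a'^\top M'a'\right)
=\nu_F\left(\beta\cdot a-\rho-\tfrac14\,a^\top Ma\right).
\end{equation}
All the coefficients in (\ref{eq:functional}) lie in $\F$, since $v$ is inert. The entries of $M$ are non-zero by Lemma~\ref{lem:apex}(c) and the genericity of $p$.

Put $\alpha_w=\partial a'_w/\partial a_w$. By Claim~\ref{clm:separate}, $\alpha_w\in\acl(\F,a_w)$, and $\partial a'_w/\partial a_y=0$ for $y\neq w$. Differentiating (\ref{eq:functional}) with respect to $a_w$ and $a_y$, for distinct $w,y\in F$, gives
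\[
\nu'_FM'_{wy}\,\alpha_w\alpha_y=\nu_FM_{wy}\neq 0 .
\]
So $\alpha_w$ is non-zero and lies in $\acl(\F,a_w)\cap\acl(\F,a_y)=\F$. The element $b_w=a'_w-\alpha_wa_w$ is then annihilated by all the partial derivatives, and so also lies in $\F$. We may therefore substitute $a'_w=\alpha_wa_w+b_w$ in (\ref{eq:functional}) and regard the result as an identity between polynomials in $a$ over $\F$.

Let $D$ be the diagonal matrix with entries $\alpha_w$. The quadratic terms of the identity give $\nu'_FDM'D=\nu_FM$. Since $M\one=0$, we have $M'D\one=0$. By Lemma~\ref{lem:apex}(b), all the $\alpha_w$ are equal to a common value $\alpha$, and
\[
\alpha^2\nu'_FM'=\nu_FM .
\]
Adding $\one$ to $a$ increases the right hand side of (\ref{eq:functional}) by $\nu_F$ and the left hand side by $\alpha\nu'_F$. Hence $\alpha\nu'_F=\nu_F$, and so $\alpha M'=M$. Lemma~\ref{lem:apex}(b) now gives $\Gamma_F(\lambda')=\alpha\Gamma_F(\lambda)$, that is, $\lambda'=\alpha\lambda$ on $K(F)$. In particular, $\alpha$ is a positive real number and $\nu'_F=\alpha^{j-1}\nu_F$. Thus $\alpha^j=1$, and $\alpha=1$.

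We have shown that $\lambda'=\lambda$ on $K(F)$, so the primed and unprimed coefficients in (\ref{eq:functional}) coincide, and $a'=a+b$. The linear terms of the identity give $Mb=0$, so $b$ is a multiple of $\one$. The constant terms then give $\beta\cdot b=0$, so $b=0$. Hence $a'=a$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:global} and Corollary \ref{cor:global}}

\begin{proof}[\bf Proof of Theorem \ref{thm:global}]
We begin with a consequence of Lemmas~\ref{lem:stiff}(d) and~\ref{lem:iso}:
\begin{equation}\label{eq:sub}
\begin{split}
&\text{if $H\subseteq H_j(\cS)$ is stiff in $\R^m$ and $v\notin V(H)$,}\\
&\text{then $\lambda'_e\in\F_v$ for every edge $e$ of $G(H)$.}
\end{split}
\end{equation}

\paragraph{Case 1: $j\leq k-2$.}
Let $v$ be any vertex, and let $e$ be an edge which is not incident with $v$. By Lemma~\ref{lem:antistar}, $e$ lies in a $(j+2)$-face $U$ which avoids $v$. The $j$-faces contained in $U$ form a stiff hypergraph, by Theorem~\ref{thm:local} applied to $\cK_{j+1}$. So $\lambda'_e\in\F_v$ by (\ref{eq:sub}). Hence every vertex is inert, and $\lambda'=\lambda$ by Lemma~\ref{lem:inert}.

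\paragraph{Case 2: $j=k-1$.}
We first show that inertness can be tested on a single facet.

\begin{claim}\label{clm:spread}
If some facet $T$ of $\cS-v$ has $\lambda'_e\in\F_v$ for all $e\in K(T)$, then $v$ is inert.
\end{claim}
\begin{proof}
Let $T'$ be a facet of $\cS-v$ which is adjacent to $T$. The numbers $\nu_R$, for the ridges $R$ of $T'$, belong to $\F_v$. Applying Lemma~\ref{lem:step} to the face $T'$ with $W=T\cap T'$, we see that $\lambda'_e\in\F_v$ for all $e\in K(T')$. The claim now follows from Lemma~\ref{lem:antistar}.
\end{proof}

Since $G(\cS)$ is not complete, it has two non-adjacent vertices $u$ and $v_0$. Let $\cL$ be a simplicial $(k-1)$-circuit contained in $\lk_\cS(u)$. We have $k\geq 3$, so $H_{k-1}(u*\cL)$ is stiff in $\R^m$ by Theorem~\ref{thm:local}, Lemma~\ref{lem:cone} and Lemma~\ref{lem:stiff}(a). This hypergraph avoids $v_0$. By (\ref{eq:sub}), any facet of $u*\cL$ satisfies the hypothesis of Claim~\ref{clm:spread} for $v_0$. So $v_0$ is inert.

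Choose a facet $T_0$ which contains $v_0$. By Lemma~\ref{lem:inert}, $\lambda'=\lambda$ on $K(T_0)$. Hence $T_0$ satisfies the hypothesis of Claim~\ref{clm:spread} for every vertex $v\notin T_0$, and all these vertices are inert. Each edge outside $K(T_0)$ is incident with one of them. A final application of Lemma~\ref{lem:inert} gives $\lambda'=\lambda$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:global}]
Let $p$ be a generic realisation in $\R^d$. A realisation with the same edge lengths as $p$ is volume equivalent to $p$. The converse is trivial when $j=1$, and follows from Theorem~\ref{thm:global} when $j\geq 2$, since $d\geq j+2$. So $(H_j(\cS),p)$ is globally volume rigid if and only if $(G(\cS),p)$ is globally rigid. Now apply Theorem~\ref{thm:cjt}.
\end{proof}

\section{Applications and conjectures}\label{sec:apps}

\subsection{Piecewise flat metrics}

A \emph{piecewise flat metric} on a triangulated $k$-manifold $\cS$ is a choice $\lambda$ of squared edge lengths such that $\Gamma_T(\lambda)$ is positive definite for every facet $T$. No ambient space is involved. These metrics form a non-empty open set in the space of all functions on the edges. Theorem~\ref{thm:local} shows that some maximal minor of $J(H_{k-1}(\cS),\lambda)$, using all the columns, is a non-zero polynomial in $\lambda$. This gives the following.

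\begin{corollary}
Let $\cS$ be a triangulated $k$-manifold with $k\geq 2$. Outside a proper algebraic subset, a piecewise flat metric on $\cS$ is locally determined by the volumes of the $(k-1)$-faces.
\end{corollary}

For example, the areas of the triangles locally determine almost every piecewise flat metric on any triangulated $3$-manifold.

\subsection{Complete hypergraphs}

The complete $(j+1)$-uniform hypergraph on $n\geq j+3$ vertices is $H_j(\cK_{n-2})$. Theorem~\ref{thm:local} shows that it is volume rigid in $\R^m$ for all $m\geq j+1$, a fact which is already known from~\cite{CJT2,LNPR}. Theorem~\ref{thm:global} gives a global version.

\begin{corollary}
Let $j\geq 2$, $n\geq j+4$ and $m\geq j+2$. Then the complete $(j+1)$-uniform hypergraph on $n$ vertices is globally volume rigid in $\R^m$.
\end{corollary}

\subsection{Circuits with complete graphs}

The hypothesis that $G(\cS)$ is not complete was used only to find a first inert vertex. Some hypothesis is to be expected here. For the boundary of a $d$-simplex the number of $(d-2)$-faces equals the number of edges, and Mohar and Rivin~\cite{MR} give non-congruent $d$-simplices whose $(d-2)$-faces have the same volumes. We believe that the boundary of the simplex is the only circuit which has to be excluded.

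\begin{conjecture}
Let $d\geq 4$ and let $\cS$ be a simplicial $(d-1)$-circuit with at least $d+2$ vertices whose graph is complete. Then $H_{d-2}(\cS)$ is globally volume rigid in $\R^d$.
\end{conjecture}

\end{document}
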